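\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\zfs}{ZFS}
\newcommand{\Bzf}[1]{B_p(#1)\in\zfs(#1)}

\title{Paths Have the Most Zero Forcing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z(G;k)$ be the number of zero forcing sets of size $k$ in a graph $G$. We prove that $z(G;k)\le z(P_n;k)$ for every $n$-vertex graph $G$ and every $k$, as conjectured by Boyer et al., and that the inequality is strict when $G\ne P_n$ and $1\le k<n/2$. It follows that for $0<p<1$ the path is the unique $n$-vertex graph most likely to be forced by a random set of density $p$. This was conjectured by Curtis, Gan, Haddock, Lawrence and Spiro, who proved it for large trees. We also show that the cycle maximizes $z(G;k)$ among graphs of minimum degree at least two.
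\end{abstract}

\noindent{\bf Keywords:} Zero forcing polynomial, Random set zero forcing, Forts, Extremal graphs.

\section{Introduction}
Suppose that each vertex of a graph $G$ is blue or white. In the zero forcing process, a blue vertex that has just one white neighbor may turn that neighbor blue. A set $S\sub V(G)$ is a \emph{zero forcing set} if this rule, started with exactly $S$ blue, eventually makes every vertex blue. We write $\zfs(G)$ for the family of these sets and $z(G;k)$ for the number of them that have size $k$. The process goes back to work of Burgarth and Giovannetti~\cite{BG07} on quantum control and of an AIM work group~\cite{AIM08} on minimum rank.

This paper asks which graph is easiest to force when the starting set is not chosen with care. Boyer et al.~\cite{Boyer} raised this question for the numbers $z(G;k)$, and Curtis, Gan, Haddock, Lawrence and Spiro~\cite{CGHLS} raised it for random starting sets. Both groups conjectured that the answer is the path $P_n$. We prove both conjectures.

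\subsection{Main Results}
Following~\cite{CGHLS}, let $B_p(G)$ be the random subset of $V(G)$ that contains each vertex with probability $p$, independently of the others. The main theorem of~\cite{CGHLS} says that, for $n$ sufficiently large and $0<p<1$, the path is the unique $n$-vertex \emph{tree} maximizing $\Pr[\Bzf{G}]$. We remove both restrictions, as was conjectured there.

\begin{thm}\label{thm:prob}
Let $G\ne P_n$ be a graph on $n$ vertices and let $0<p<1$. Then
\[\Pr[\Bzf{G}]<\Pr[\Bzf{P_n}].\]
\end{thm}

The \emph{threshold probability} $p(G)$ is the value of $p$ at which $\Pr[\Bzf{G}]$ equals $1/2$. Curtis et al.\ showed that $p(G)=\Omega(n^{-1/2})$. Theorem~\ref{thm:prob} gives the exact minimum.

\begin{cor}\label{cor:threshold}
Every $n$-vertex graph $G\ne P_n$ satisfies
\[p(G)>p(P_n)=(1+o(1))\sqrt{\ln 2/n}.\]
\end{cor}

We deduce Theorem~\ref{thm:prob} from results about sets of each fixed size. The first of these is the conjecture of Boyer et al., who also found the formula for $z(P_n;k)$.

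\begin{thm}\label{thm:count}
For every $n$-vertex graph $G$ and every $k\ge 0$,
\[z(G;k)\le z(P_n;k)=\binom nk-\binom{n-k-1}{k}.\]
\end{thm}

Several cases of Theorem~\ref{thm:count} were known. Boyer et al.~\cite{Boyer} proved it for graphs with a Hamiltonian path, and Curtis et al.~\cite{CGHLS} for graphs of minimum degree at least $\log_2 n+2\log_2\log_2 n$. Menon and Singh~\cite{MS} proved it for threshold graphs and for outerplanar graphs, and so for all trees. More recently, German~\cite{German} proved it for distance-hereditary graphs and reduced some further classes to finite checks. Also, the case $k=\lfloor (n-1)/2\rfloor$ implies that some set of this size is not zero forcing, which is a theorem of Swanson and Ufferman~\cite{SU}.

When $k\ge n/2$, every $k$-set forces $P_n$ and Theorem~\ref{thm:count} is trivial. For all other positive $k$, we show that no graph ties with the path.

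\begin{thm}\label{thm:gap}
If $G\ne P_n$ is an $n$-vertex graph and $k\ge1$, then
\[z(G;k)\le z(P_n;k)-\binom{n-k-2}{k-1}.\]
In particular, $z(G;k)<z(P_n;k)$ whenever $1\le k<n/2$.
\end{thm}

Our method also solves the extremal problem for graphs of minimum degree at least two, where the cycle $C_n$ takes the place of the path.

\begin{thm}\label{thm:cycle}
If $G$ is an $n$-vertex graph with minimum degree at least $2$, then $z(G;k)\le z(C_n;k)$ for every $k$.
\end{thm}

The proofs count sets that fail to force, and they build on two earlier ideas. One is the leaf recursion of Menon and Singh~\cite{MS}, which bounds the number of such sets using two smaller graphs. The other, used by Swanson and Ufferman~\cite{SU} to find one large failing set, is to contract a vertex of degree two together with its neighbors. To reach arbitrary graphs we prove stronger statements about $2$-edge-connected multigraphs with a vertex of prescribed color. In this setting, an entire $2$-edge-connected piece attached at two vertices can be treated as though it were a path.

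\subsection{Organization and Notation}
Section~\ref{sec:forts} restates the problem in terms of forts and collects some polynomial inequalities. Section~\ref{sec:edge} contains the main induction. Section~\ref{sec:graphs} derives Theorems~\ref{thm:count}, \ref{thm:cycle} and~\ref{thm:gap}, and Section~\ref{sec:random} treats random sets. Section~\ref{sec:remarks} lists some questions that remain.

Graphs are finite and simple. \emph{Multigraphs} may have parallel edges but no loops. For disjoint $X,Y\sub V(G)$, let $e_G(X,Y)$ be the number of edges between $X$ and $Y$, counted with multiplicity, and put $d_G(X)=e_G(X,V(G)\sm X)$. We often write $v$ for $\{v\}$. A multigraph is \emph{$2$-edge-connected} if $d_G(X)\ge2$ for every nonempty proper subset $X$ of $V(G)$; this includes the one-vertex graph. We obtain $G/X$ by identifying the vertices of $X$, deleting loops and keeping parallel edges. Each cut of $G/X$ comes from a cut of $G$, so this operation preserves $2$-edge-connectivity.

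The \emph{weight} of a family $\mathcal S$ of finite sets is the polynomial $\sum_{S\in\mathcal S}x^{|S|}$. We write $f\succeq g$ if all coefficients of $f-g$ are nonnegative, and ``at least'' for weights refers to this order. A set \emph{avoids} another if the two are disjoint. For $k\geq 0$ we take $\binom ak=0$ whenever $a<k$, including when $a$ is negative.

\section{Forts and Path Polynomials}\label{sec:forts}
In this section we set up the quantities to be counted. A \emph{fort} of a multigraph $G$ is a nonempty set $F\sub V(G)$ with $e_G(v,F)\ne1$ for all $v\notin F$. For graphs this is the usual notion, and part (a) below is standard; see~\cite{BFH}.

\begin{obs}\label{obs:forts}
\leavevmode
\begin{itemize}
\item[(a)] A set of vertices of a graph fails to be zero forcing if and only if it avoids some fort.
\item[(b)] The union of two forts of a multigraph is a fort.
\item[(c)] Let $G$ be the union of multigraphs $G'$ and $H$ that share exactly one vertex $u$. Let $F'$ be a fort of $G'$ and let $F$ be a fort of $H$ containing $u$. If $u\notin F'$ then $F'$ is a fort of $G$, and if $u\in F'$ then $F'\cup F$ is a fort of $G$.
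\end{itemize}
\end{obs}
\begin{proof}
For (a), no vertex of an entirely white fort can be forced. Conversely, if the process stops with some vertices white, then those vertices form a fort. For (b), a vertex outside the union with exactly one edge to it would have exactly one edge to one of the two forts. For (c), if $u\notin F'$ then no edge of $H$ meets $F'$. If $u\in F'$, then each vertex outside $F'\cup F$ lies in just one of $G'$ and $H$, and it inherits the fort condition from there.
\end{proof}

For a multigraph $G$, a nonempty set $R\sub V(G)$ and a vertex $b$, we define three weights:
\begin{itemize}
\item $N(G)$ is the weight of the sets $S\sub V(G)$ that avoid some fort;
\item $W(G,R)$ is the weight of the sets $S\sub V(G)\sm R$ that avoid some fort containing $R$;
\item $U(G,b)$ is the weight of the sets $S\sub V(G)\sm\{b\}$ that avoid some fort not containing $b$.
\end{itemize}
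If $G$ is an $n$-vertex graph, then the coefficient of $x^k$ in $N(G)$ is $\binom nk-z(G;k)$. Our goal is therefore to bound $N(G)$ from below.

Define $I_{-2}=0$, $I_{-1}=1$, and $I_m=I_{m-1}+xI_{m-2}$ for $m\ge0$. Then $I_m=\sum_{k\ge 0}\binom{m-k+1}{k}x^k$, and for $m\ge0$ this is the weight of the independent sets of a path on $m$ vertices. The recurrence shows that $I_{-2}\preceq I_{-1}\preceq I_0\preceq\cdots$, which we use without comment, and hence that
\begin{equation}\label{eq:growth}
I_m\preceq(1+x)I_{m-1}\quad\text{and}\quad I_m\preceq(1+x)^m\qquad(m\ge0).
\end{equation}
We also have, for $s\ge0$ and $t\ge-1$,
\begin{align}
I_{s+t+1}&=I_sI_t+xI_{s-1}I_{t-1},\label{eq:split}\\
I_{s+t}&\preceq I_sI_t.\label{eq:product}
\end{align}
Both are immediate for $t=-1$. For $t\ge0$, we get \eqref{eq:split} by asking whether an independent set uses the $(s+1)$st vertex of the path, and \eqref{eq:product} holds because cutting a path in two keeps independent sets independent.

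For $m\ge1$ put $L_m=I_{m-1}+xI_{m-3}$. For $m\ge3$ this is the weight of the independent sets of $C_m$. The facts above give $L_m\preceq L_{m+1}$ and $L_m\preceq I_m$, as well as
\begin{equation}\label{eq:L}
L_m=L_{m-1}+xL_{m-2}\quad(m\ge3),\qquad L_{s+t}\preceq I_sL_t\quad(s\ge0,\ t\ge2).
\end{equation}
A set fails to force a cycle exactly when it is independent, and it fails to force a path exactly when it is independent and contains no endpoint. Thus
\[N(P_n)=I_{n-2}\qquad\text{and}\qquad N(C_n)=L_n.\]

Finally, we record a standard way to find $2$-edge-connected pieces.

\begin{lem}\label{lem:minimal}
Let $H$ be a multigraph and let $X$ be an inclusion-minimal nonempty set with $d_H(X)\le1$. Then $H[X]$ is $2$-edge-connected.
\end{lem}
\begin{proof}
Partition $X$ into nonempty sets $Y$ and $Y'$. One of them, say $Y$, has no edge to $V(H)\sm X$. Then $e_H(Y,Y')=d_H(Y)\ge2$ by minimality.
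\end{proof}

\section{Bounds Using Edge Connectivity}\label{sec:edge}
In this section we prove the two bounds on which everything else rests. Both hold with equality for a cycle with one marked vertex.

\begin{prop}\label{prop:white}
Let $G$ be a multigraph, let $R\sub V(G)$ be nonempty, and let $m=|V(G)\sm R|$. If $d_G(X)\ge2$ for every nonempty $X\sub V(G)\sm R$, then
\[W(G,R)\succeq I_m.\]
\end{prop}

\begin{prop}\label{prop:blue}
If $G$ is a $2$-edge-connected multigraph on $n$ vertices and $b\in V(G)$, then
\[U(G,b)\succeq I_{n-3}.\]
\end{prop}

\subsection{Segments}
Let $a$ and $b$ be distinct vertices of a multigraph $G$. A nonempty set $X\sub V(G)\sm\{a,b\}$ is an \emph{$(a,b)$-segment} if $G[X]$ is $2$-edge-connected, $e_G(a,X)=1$, $e_G(b,X)\ge1$, and no other edges leave $X$.

Throughout this subsection, $X$ is an $(a,b)$-segment with $s$ vertices. Put
\[O=V(G)\sm(X\cup\{a,b\}),\qquad G_1=G/(X\cup\{b\}),\qquad G_2=G/(X\cup\{a,b\}).\]
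We call the merged vertex $b$ in $G_1$ and $w$ in $G_2$. Thus $G_1$ is $G-X$ with one extra edge $ab$.

Let $F\sub V(G)\sm X$ be nonempty. We say that $F$ is \emph{sealed} if $F\sub O$ and $F$ is a fort of $G$. We say that $F$ is \emph{extendable} if $e_G(v,F)\ne1$ for all $v\in O\sm F$, and each of $a,b$ either lies in $F$ or has a neighbor in $F$ in the multigraph $G$.

\begin{obs}\label{obs:lift}
\leavevmode
\begin{itemize}
\item[(a)] A fort of $G_1$ is sealed if it avoids $\{a,b\}$, and extendable otherwise.
\item[(b)] A fort of $G_2$ not containing $w$ is sealed or extendable.
\item[(c)] If $F$ is a fort of $G_2$ containing $w$, then $(F\sm\{w\})\cup\{a,b\}$ is a fort of $G_1$.
\end{itemize}
\end{obs}
\begin{proof}
There are no edges between $O$ and $X$, so in each part the condition at vertices of $O$ carries over. This proves (c). In (a), if the fort $F$ avoids $\{a,b\}$, then the same edges meet $F$ in $G$ as in $G_1$, so $F$ is sealed. If $F$ contains exactly one of $a,b$, then the other has the extra edge to $F$ in $G_1$. It must therefore have a second edge to $F$, and this is an edge of $G-X$. If $F$ contains both, there is nothing more to check. In (b) we have $e_G(a,F)+e_G(b,F)\ne1$. If both terms are positive, then $F$ is extendable. If one is zero, then neither equals $1$ and $F$ is sealed.
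\end{proof}

The next two lemmas are used inside the inductive proof of Proposition~\ref{prop:white}, so we state exactly which cases of that proposition they need.

\begin{lem}\label{lem:extend}
Assume Proposition~\ref{prop:white} holds for all $m\le s$. Let $F$ be extendable and let $j=|\{a,b\}\sm F|$. Then the sets $Y\sub X$ that avoid some fort $F^*$ of $G$ with $F^*\sm X=F$ have weight at least $I_{s-j}$.
\end{lem}
\begin{proof}
Let $H=G[X\cup(F\cap\{a,b\})]$. Form $R$ from $F\cap\{a,b\}$ by adding, for each $t\in\{a,b\}\sm F$, one neighbor of $t$ in $X$. Then $R$ is nonempty, and $V(H)\sm R$ is a subset of $X$ with at least $s-j$ elements.

Let $Z\sub V(H)\sm R$ be nonempty. If $Z\ne X$, then $d_H(Z)\ge2$ because $G[X]$ is $2$-edge-connected. If $Z=X$, then $j=0$, and the edges to $a$ and $b$ give $d_H(Z)\ge2$. Hence $W(H,R)\succeq I_{s-j}$.

It remains to check that $F^*=F\cup F'$ is a fort of $G$ whenever $F'$ is a fort of $H$ containing $R$. A vertex $v\in X\sm F^*$ has $e_G(v,F^*)=e_H(v,F')\ne1$. A vertex $v\in O\sm F^*$ has $e_G(v,F^*)=e_G(v,F)\ne1$. A vertex of $\{a,b\}\sm F^*$ has one neighbor in $F$ and another in $R\cap X$.
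\end{proof}

We can now prove the key inequalities, which have the same shape as \eqref{eq:split}.

\begin{lem}\label{lem:segment}
Assume Proposition~\ref{prop:white} holds for all $m\le s$. Let $r\in V(G)\sm X$ and let $r'$ be its image in $G_2$. Then
\begin{align}
W(G,r)&\succeq I_{s-1}W(G_1,r)+xI_{s-2}W(G_2,r'),\label{eq:segW}\\
U(G,b)&\succeq I_{s-1}U(G_1,b)+xI_{s-2}U(G_2,w).\label{eq:segU}
\end{align}
\end{lem}
\begin{proof}
Fix $T\sub O$. For either inequality, let $\mu,\mu_1,\mu_2$ be the sums of $x^{|S\sm O|}$ over the sets $S$ with $S\cap O=T$ that are counted in $G,G_1,G_2$ respectively. It suffices to prove
\begin{equation}\label{eq:local}
\mu\succeq I_{s-1}\mu_1+xI_{s-2}\mu_2,
\end{equation}
since we can then multiply by $x^{|T|}$ and sum over $T$. We will use that
\begin{equation}\label{eq:full}
(1+x)^{s+1}\succeq I_{s+1}=(1+x)I_{s-1}+xI_{s-2}.
\end{equation}

We start with \eqref{eq:segW}. Call a fort \emph{relevant} if it avoids $T$ and contains $r$ (or $r'$, for a fort of $G_2$). Note that $\mu_1\preceq(1+x)^2$ and $\mu_2\in\{0,1,1+x\}$. If $G$ has a sealed relevant fort, then $\mu=(1+x)^{s+2}$ and \eqref{eq:local} follows from \eqref{eq:full}. So assume that it has none.

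Let $\mathcal A$ be the family of sets $A\sub\{a,b\}$ that avoid a relevant fort of $G_1$. For each $A\sub\{a,b\}$, let $g_A$ be the weight of the sets $Y\sub X$ such that $A\cup Y$ avoids a relevant fort of $G$. Then
\[\mu_1=\sum_{A\in\mathcal A}x^{|A|},\qquad \mu=\sum_{A\sub\{a,b\}}x^{|A|}g_A.\]
By Observation~\ref{obs:lift}(a), every relevant fort of $G_1$ meets $\{a,b\}$ and is extendable. Thus $\{a,b\}\notin\mathcal A$, and Lemma~\ref{lem:extend} gives
\begin{equation}\label{eq:one}
g_A\succeq I_{s-1}\quad\text{for all }A\in\mathcal A.
\end{equation}
If $\mu_2=1+x$, then some relevant fort of $G_2$ does not contain $w$. This fort is extendable by Observation~\ref{obs:lift}(b), so Lemma~\ref{lem:extend} gives
\begin{equation}\label{eq:two}
g_A\succeq I_{s-2}\quad\text{for all }A\sub\{a,b\},\text{ provided }\mu_2=1+x.
\end{equation}

\emph{Case 1: some relevant fort of $G_1$ contains both $a$ and $b$.} Then $\emptyset\in\mathcal A$, and Lemma~\ref{lem:extend} gives $g_\emptyset\succeq I_s=I_{s-1}+xI_{s-2}$. Together with \eqref{eq:one}, this shows that the terms of $\mu$ with $A\in\mathcal A$ sum to at least $I_{s-1}\mu_1+xI_{s-2}$. This proves \eqref{eq:local} unless $\mu_2=1+x$. In that event, \eqref{eq:two} shows that the unused term $A=\{a,b\}$ supplies the remaining $x^2I_{s-2}$.

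\emph{Case 2: no relevant fort of $G_1$ contains both $a$ and $b$.} The relevant forts of $G_1$ are closed under unions, so one of $a,b$ lies in none of them. The other one, which we call $t$, then lies in all of them. Hence no member of $\mathcal A$ contains $t$. By Observation~\ref{obs:lift}(c), no relevant fort of $G_2$ contains $w$, so $\mu_2$ is $0$ or $1+x$. The terms of $\mu$ with $A\in\mathcal A$ sum to at least $I_{s-1}\mu_1$ by \eqref{eq:one}. If $\mu_2=1+x$, then the two unused terms with $t\in A$ sum to at least $(x+x^2)I_{s-2}$ by \eqref{eq:two}. This proves \eqref{eq:local}, and with it \eqref{eq:segW}.

We turn to \eqref{eq:segU}. Now call a fort relevant if it avoids $T$ and does not contain $b$ (or $w$, for a fort of $G_2$). Here $\mu_1\preceq1+x$ and $\mu_2\in\{0,1\}$. If $G$ has a sealed relevant fort, then $\mu=(1+x)^{s+1}$ and \eqref{eq:full} gives \eqref{eq:local}. Otherwise, every relevant fort of $G_1$ contains $a$ and is extendable. So $\mu_1\in\{0,1\}$, and by Lemma~\ref{lem:extend} the sets not containing $a$ contribute at least $I_{s-1}\mu_1$ to $\mu$. Likewise, every relevant fort of $G_2$ is extendable and avoids $\{a,b\}$, so the sets containing $a$ contribute at least $xI_{s-2}\mu_2$. Adding these gives \eqref{eq:local}.
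\end{proof}

\subsection{Forts Containing Given Vertices}
The idea is to delete a neighbor of $R$. If the hypothesis of Proposition~\ref{prop:white} survives, then we can induct directly. If it does not, then we find either a segment or a cut vertex.

\begin{proof}[Proof of Proposition~\ref{prop:white}]
We use induction on $m$. If $m=0$, then $W(G,R)=1=I_0$ because $V(G)$ is a fort. Let $m\ge1$. Identifying $R$ to a single vertex $r$ changes neither $W(G,R)$ nor the hypothesis. We may therefore assume that $R=\{r\}$, in which case $G$ is $2$-edge-connected and has $m+1$ vertices. Let $b$ be a neighbor of $r$.

First suppose that $d_{G-b}(X)\ge2$ for every nonempty $X\sub V(G)\sm\{r,b\}$. By induction $W(G,\{r,b\})\succeq I_{m-1}$, so the sets counted by $W(G,r)$ that do not contain $b$ have weight at least $I_{m-1}$. Choose two distinct edges $br$ and $bc$, where possibly $c=r$. By induction $W(G-b,\{r,c\})\succeq I_{m-2}$. A fort of $G-b$ containing $r$ and $c$ receives at least two edges from $b$, so it is a fort of $G$. Thus the sets counted by $W(G,r)$ that contain $b$ have weight at least $xI_{m-2}$. In total, $W(G,r)\succeq I_{m-1}+xI_{m-2}=I_m$.

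Otherwise, take a minimal nonempty $X\sub V(G)\sm\{r,b\}$ with $d_{G-b}(X)\le1$. Let $s=|X|$, so that $1\le s\le m-1$. By Lemma~\ref{lem:minimal}, $G[X]$ is $2$-edge-connected.

If $d_{G-b}(X)=0$, then all edges leaving $X$ end at $b$. The induction hypothesis applies to $G-X=G/(X\cup\{b\})$ with $R=\{r\}$, and to $H=G[X\cup\{b\}]$ with $R=\{b\}$. Observation~\ref{obs:forts}(c) and \eqref{eq:product} give
\[W(G,r)\succeq W(G-X,r)\,W(H,b)\succeq I_{m-s}I_s\succeq I_m.\]

If $d_{G-b}(X)=1$, let $a$ be the end outside $X$ of the edge leaving $X$ in $G-b$ (possibly $a=r$). Since $d_G(X)\ge2$, the set $X$ is an $(a,b)$-segment. As $s<m$, Lemma~\ref{lem:segment} is available. The multigraphs $G_1$ and $G_2$ are $2$-edge-connected, with $m-s+1$ and $m-s$ vertices. By \eqref{eq:segW}, induction and \eqref{eq:split},
\[W(G,r)\succeq I_{s-1}I_{m-s}+xI_{s-2}I_{m-s-1}=I_m.\qedhere\]
\end{proof}

\subsection{Forts Missing a Given Vertex}
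Lemma~\ref{lem:segment} now holds for segments of every size, and a similar induction gives the second bound.

\begin{proof}[Proof of Proposition~\ref{prop:blue}]
We use induction on $n$. The case $n=1$ holds because $I_{-2}=0$. For $n\ge2$, take a minimal nonempty $X\sub V(G)\sm\{b\}$ with $d_{G-b}(X)\le1$. Such a set exists because $V(G)\sm\{b\}$ satisfies this inequality. Let $s=|X|$. By Lemma~\ref{lem:minimal}, $G[X]$ is $2$-edge-connected.

If $d_{G-b}(X)=0$, then at least two edges leave $X$, and all edges leaving $X$ end at $b$. Let $R$ be the set of ends in $X$ of two of these edges. Every fort of $G[X]$ containing $R$ is a fort of $G$, and it avoids every set disjoint from $X$. Proposition~\ref{prop:white} and \eqref{eq:growth} give
\[U(G,b)\succeq(1+x)^{n-1-s}\,W(G[X],R)\succeq(1+x)^{n-1-s}I_{s-2}\succeq I_{n-3}.\]

If $d_{G-b}(X)=1$, then as before $X$ is an $(a,b)$-segment for some $a$. The multigraphs $G_1$ and $G_2$ are $2$-edge-connected, with $n-s\ge2$ and $n-s-1$ vertices. By \eqref{eq:segU}, induction and \eqref{eq:split},
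\[U(G,b)\succeq I_{s-1}I_{n-s-3}+xI_{s-2}I_{n-s-4}=I_{n-3}.\qedhere\]
\end{proof}

\section{Bounds for General Graphs}\label{sec:graphs}
In this section we prove our three counting theorems. The conjecture of Boyer et al.\ follows from Proposition~\ref{prop:blue} by adding one vertex.

\begin{restate}{Theorem~\ref{thm:count}}
For every $n$-vertex graph $G$ and every $k\ge0$, we have $z(G;k)\le z(P_n;k)$.
\end{restate}
\begin{proof}
Form $G^+$ by adding a new vertex $b$ and joining it to each vertex of $G$ by two parallel edges. Then $G^+$ is $2$-edge-connected and has $n+1$ vertices. Since $b$ has at least two edges to every nonempty subset of $V(G)$, the forts of $G^+$ not containing $b$ are exactly the forts of $G$. Proposition~\ref{prop:blue} gives
\[N(G)=U(G^+,b)\succeq I_{n-2}=N(P_n).\qedhere\]
\end{proof}

\subsection{Minimum Degree Two}
Section~\ref{sec:edge} already contains what is needed for Theorem~\ref{thm:cycle} when $G$ is $2$-edge-connected. The following lemma deals with bridges.

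\begin{lem}\label{lem:bridge}
Let $G$ be an $n$-vertex graph. Let $X$ be a set of $s\ge2$ vertices such that $G[X]$ is $2$-edge-connected and $d_G(X)=1$. Then $N(G)\succeq I_{n-1}$. If in addition $N(G/X)\succeq I_{n-s}$, then $N(G)\succeq L_n$.
\end{lem}
\begin{proof}
Let $u\in X$ lie on the edge leaving $X$, and let $H=G[X]$. We identify $G'=G/X$ with the graph $G-(X\sm\{u\})$, which has $n-s+1\ge2$ vertices. Write $U=U(H,u)$, and let $M$ be the weight of the subsets of $X\sm\{u\}$ that avoid some fort of $H$. By Propositions~\ref{prop:white} and~\ref{prop:blue}, we have $M\succeq I_{s-1}$ and $U\succeq I_{s-3}$.

A fort of $H$ not containing $u$ is a fort of $G$. So the union of a set counted by $U$ with any subset of $V(G')$ avoids a fort of $G$. Every other set counted by $M$ avoids a fort of $H$ containing $u$. By Observation~\ref{obs:forts}(c), its union with any set counted by $N(G')$ avoids a fort of $G$. Therefore
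\begin{equation}\label{eq:bridge}
N(G)\succeq(1+x)^{n-s+1}U+(M-U)N(G'),\qquad\text{where }M-U\succeq0.
\end{equation}
We have $N(G')\succeq I_{n-s-1}$ by Theorem~\ref{thm:count}, and $(1+x)^{n-s+1}\succeq(1+x)^2I_{n-s-1}$ by \eqref{eq:growth}. Substituting, and then using \eqref{eq:growth} and \eqref{eq:product}, we get
\[N(G)\succeq\big(M+(2x+x^2)U\big)I_{n-s-1}\succeq(I_{s-1}+xI_{s-2})I_{n-s-1}=I_sI_{n-s-1}\succeq I_{n-1}.\]
If $N(G')\succeq I_{n-s}$, we instead substitute $(1+x)^{n-s+1}\succeq(1+x)I_{n-s}$ into \eqref{eq:bridge}. With \eqref{eq:L}, this gives
\[N(G)\succeq(M+xU)I_{n-s}\succeq L_sI_{n-s}\succeq L_n.\qedhere\]
\end{proof}

\begin{restate}{Theorem~\ref{thm:cycle}}
If $G$ is an $n$-vertex graph with minimum degree at least $2$, then $z(G;k)\le z(C_n;k)$ for every $k$.
\end{restate}
\begin{proof}
We must show that $N(G)\succeq L_n$. If $G$ is $2$-edge-connected, pick any vertex $v$ and split the sets according to whether they contain $v$. Propositions~\ref{prop:white} and~\ref{prop:blue} give
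\[N(G)\succeq W(G,v)+xU(G,v)\succeq I_{n-1}+xI_{n-3}=L_n.\]

Next suppose that $G$ is connected and has a bridge. On the two sides of this bridge, choose minimal nonempty sets $X$ and $X'$ with $d_G(X)\le1$ and $d_G(X')\le1$. Both induce $2$-edge-connected graphs by Lemma~\ref{lem:minimal}. Exactly one edge leaves each, as $G$ is connected, and each has at least two vertices by the degree condition. The set $X'$ keeps these properties in the graph $G/X$, so the first part of Lemma~\ref{lem:bridge} gives $N(G/X)\succeq I_{n-|X|}$. The second part then gives $N(G)\succeq L_n$.

Finally, if $G$ is disconnected, let $H$ be a component, with $t\ge3$ vertices. Forts of $H$ are forts of $G$, so $N(G)\succeq(1+x)^{n-t}N(H)\succeq I_{n-t}L_t\succeq L_n$.
\end{proof}

\subsection{Graphs Other Than the Path}
To handle leaves we use the recursion of Menon and Singh~\cite[Lemma 3.1]{MS}. The proof below is their injection written in terms of forts, with one extra family of sets accounting for the last term.

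\begin{lem}\label{lem:leaf}
Let $G$ be a graph on at least three vertices, and let $\ell$ be a leaf with neighbor $c$. Then
\[N(G)\succeq N(G-\ell)+xN(G-\ell-c)+x^2U(G-\ell,c).\]
\end{lem}
\begin{proof}
Let $F$ be a fort of $G-\ell$. Then $F$ is a fort of $G$ if $c\notin F$, and $F\cup\{\ell\}$ is one otherwise. Now let $F$ be a fort of $G-\ell-c$. Then $F$ is a fort of $G$ if $c$ has no neighbor in $F$, and $F\cup\{\ell\}$ is one otherwise.

Fix $T\sub V(G)\sm\{\ell,c\}$. If $T$ fails to force $G-\ell$, then by the above $T$ fails to force $G$. If $T$ fails to force $G-\ell-c$, then $T\cup\{c\}$ fails to force $G$. If $T\cup\{c\}$ fails to force $G-\ell$, which is to say that $T$ is counted by $U(G-\ell,c)$, then both $T\cup\{\ell\}$ and $T\cup\{\ell,c\}$ fail to force $G$. Summing over $T$ proves the lemma.
\end{proof}

By a \emph{spider} we mean a tree with exactly three leaves. Its \emph{center} is its vertex of degree three, and its \emph{legs} are the three components left when the center is deleted.

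\begin{restate}{Theorem~\ref{thm:gap}}
If $G\ne P_n$ is an $n$-vertex graph and $k\ge1$, then $z(G;k)\le z(P_n;k)-\binom{n-k-2}{k-1}$.
\end{restate}
\begin{proof}
Here $n\ge2$. The coefficient of $x^k$ in $xI_{n-4}$ is $\binom{n-k-2}{k-1}$, so it suffices to prove
\[N(G)\succeq I_{n-2}+xI_{n-4}=L_{n-1}.\]
We use induction on $n$. An isolated vertex is a fort, so if $G$ has one then $N(G)\succeq(1+x)^{n-1}\succeq L_{n-1}$. If $G$ has minimum degree at least $2$, then $N(G)\succeq L_n\succeq L_{n-1}$ by Theorem~\ref{thm:cycle}. So we may assume that the minimum degree is $1$. Since $G$ is not a path, this forces $n\ge4$.

Suppose first that $G$ is a spider whose legs have $s_1,s_2,s_3\le2$ vertices. The union of any two legs is a fort, so every subset of the center together with one leg fails to force. These sets have weight $(1+x)\big(\sum_i(1+x)^{s_i}-2\big)$, and the following table shows that this is enough.
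\begin{center}
\begin{tabular}{c|l|l}
$(s_1,s_2,s_3)$ & Lower bound on $N(G)$ & $L_{n-1}$\\ \hline
$(1,1,1)$ & $1+4x+3x^2$ & $1+3x$\\
$(1,1,2)$ & $1+5x+5x^2+x^3$ & $1+4x+2x^2$\\
$(1,2,2)$ & $1+6x+7x^2+2x^3$ & $1+5x+5x^2$\\
$(2,2,2)$ & $1+7x+9x^2+3x^3$ & $1+6x+9x^2+2x^3$
\end{tabular}
\end{center}

In all other cases choose a leaf $\ell$, taking it in a leg with at least three vertices if $G$ is a spider. Let $c$ be its neighbor and let $Q=G-\ell-c$. If $G$ is a spider, then so are $G-\ell$ and $Q$. If $G$ is not a spider, then $G-\ell$ is still not a path, since attaching a leaf to a path gives a path or a spider. Hence $N(G-\ell)\succeq L_{n-2}$ by induction. If $Q$ is not a path either, then Lemma~\ref{lem:leaf}, induction and \eqref{eq:L} give $N(G)\succeq L_{n-2}+xL_{n-3}=L_{n-1}$.

It remains to treat the case where $Q$ is a path, so that $N(Q)=I_{n-4}$. Now $G$ is neither a path nor a spider, so $c$ does not have exactly one neighbor in $Q$. If it has none, then $\{\ell,c\}$ and all forts of $Q$ are forts of $G$. Thus $N(G)\succeq(1+x)^{n-2}+xI_{n-4}\succeq L_{n-1}$.

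If $c$ has at least two neighbors in $Q$, let $R$ consist of two of them together with the endpoints of $Q$. Then $|R|\le4$, and Proposition~\ref{prop:white} applies to $Q$ and $R$. Every fort of $Q$ containing $R$ is a fort of $G-\ell$, so $U(G-\ell,c)\succeq W(Q,R)\succeq I_{n-6}$. Lemma~\ref{lem:leaf} now gives
\[N(G)\succeq L_{n-2}+xI_{n-4}+x^2I_{n-6}=L_{n-2}+xL_{n-3}=L_{n-1}.\qedhere\]
\end{proof}

\section{Bounds for Random Sets}\label{sec:random}
In this section we pass from counting to probability.

\begin{restate}{Theorem~\ref{thm:prob}}
Let $G\ne P_n$ be a graph on $n$ vertices and let $0<p<1$. Then $\Pr[\Bzf{G}]<\Pr[\Bzf{P_n}]$.
\end{restate}
\begin{proof}
We have
\[\Pr[\Bzf{P_n}]-\Pr[\Bzf{G}]=\sum_{k=1}^n\big(z(P_n;k)-z(G;k)\big)p^k(1-p)^{n-k}.\]
Every term is nonnegative by Theorem~\ref{thm:count}. For $n\ge3$, the term $k=1$ is positive by Theorem~\ref{thm:gap}. For $n=2$, the graph $G$ has no edges, so $z(G;1)=0$ and this term is again positive.
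\end{proof}

\begin{restate}{Corollary~\ref{cor:threshold}}
Every $n$-vertex graph $G\ne P_n$ satisfies $p(G)>p(P_n)=(1+o(1))\sqrt{\ln2/n}$.
\end{restate}
\begin{proof}
The inequality follows from Theorem~\ref{thm:prob}, as $\Pr[\Bzf{G}]$ increases with $p$. For the estimate, let $q_n=(1-p)^nI_{n-2}\big(\tfrac p{1-p}\big)$, which for $n\ge1$ is the probability that $B_p(P_n)$ fails to force. Then $q_0=0$, $q_1=1-p$, and $q_n=(1-p)q_{n-1}+p(1-p)q_{n-2}$ for $n\ge2$. Hence
\[q_n=(1-p)\frac{\lambda_1^n-\lambda_2^n}{\lambda_1-\lambda_2},\]
where $\lambda_1=1-p^2+O(p^3)$ and $\lambda_2=O(p)$ are the roots of $\lambda^2=(1-p)\lambda+p(1-p)$. For fixed $c>0$ and $p=cn^{-1/2}$, it follows that $q_n\to e^{-c^2}$. This limit is above $1/2$ for $c<\sqrt{\ln2}$ and below $1/2$ for $c>\sqrt{\ln2}$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
Theorem~\ref{thm:gap} separates the path from all other graphs, but we do not claim that its gap is best possible.

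\begin{prob}
For $2\le k<n/2$, find the maximum of $z(G;k)$ over all $n$-vertex graphs $G\ne P_n$.
\end{prob}

The answer is not always $z(C_n;k)$. For $n\ge4$, attaching a leaf to $C_{n-1}$ gives a graph with $n+1$ zero forcing pairs, while $z(C_n;2)=n$. This example also shows that the degree condition in Theorem~\ref{thm:cycle} cannot be replaced by the condition $G\ne P_n$.

Theorems~\ref{thm:count} and~\ref{thm:cycle} settle the cases $\delta=1$ and $\delta=2$ of the following question.

\begin{prob}
Given $n$, $k$ and $\delta$, find the maximum of $z(G;k)$ over all $n$-vertex graphs with minimum degree at least $\delta$. Does one graph attain the maximum for all $k$ at once?
\end{prob}

Finally, Curtis et al.~\cite{CGHLS} also conjectured that $p(G)=\Omega(\sqrt{t/n})$ for every $n$-vertex graph containing $K_t$. Our bounds do not take cliques into account, and they do not decide this.

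\end{document}
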